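# Rare events beyond the sample in extremally independent time series: the exact minimax exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ observations of a stationary series, how accurately can one estimate the probability of a joint extreme event of probability $n^{-t}$, $t\ge1$, or the law of the future given such an event? Under extremal independence, limit models may be approached only at a logarithmic rate. We show that polynomial relative accuracy is nevertheless possible at every depth $t$, with no limit model, if the tail is analytic along rays up to a power-law remainder. This covers all nonsingular Gaussian copulas, and allows unknown margins and long memory. For rapidly mixing series we find the exact minimax exponent, which solves an obstacle problem in a planar sector. We also show that analyticity cannot be replaced by infinite smoothness, and we determine how far consistent extrapolation can reach.

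## 1. Introduction

The purpose of conditional extreme value theory is to assess the effect of an extreme event on later observations, in particular when no event of that size has been observed.

**Previous results.** Bilayi-Biakana, Kulik and Soulier [2] consider heavy tailed, extremally independent series for which $X_h/b_h(x)$, given $|X_0|>x$, has a limit law. They prove central limit theorems for estimators of that law, of $b_h$ and of its index. They assume mixing, anticlustering, moment and bias conditions, and work at levels inside the sample. See also [9] for independent data.

Probabilities beyond the sample are usually estimated by fitting a limit model. This is done in [4, 8] under extremal dependence and in [7, 25] under extremal independence. These results require the error of the limit model to be negligible.

That error can decay very slowly. The Gaussian copula has no conditional limit in the sense of [2] (see [13]). It approaches its Heffernan–Tawn limit at rate $\log\log n/\sqrt{\log n}$ at return period $n$ [11, 15].

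For probabilities $p=n^{-t}$ with $t>1$, the strongest general result we know that covers such laws is de Valk's [6]. For independent data he obtains $\log\hat p/\log p\to1$. This allows $\hat p/p$ to tend to $0$ or $\infty$. Without any assumption, estimation in relative error is impossible [17].

**What is new.** We construct an estimator with
$$|\hat p/p-1|\le n^{-v(t)+\varepsilon},\qquad v(t)>0\ \text{ for every }t\ge1,$$
and prove that $v(t)$ is optimal for rapidly mixing series. For tails that are analytic in a half-plane,
$$v(t)=\frac1\pi\arcsin\frac{2}{\pi t}-\frac12\Big(t-\sqrt{t^2-4/\pi^2}\Big).\tag{1}$$
This exponent is attained, for instance, for any unknown increasing transform of a Gaussian ARMA process, by a rank-based estimator that makes no use of Gaussianity. It does not depend on the dimension. No anticlustering or moment condition is needed.

**Ideas used.** Extrapolation along rays comes from Wadsworth and Tawn [24] and de Valk [6]. The interpolation formula in Lemma 10 is classical in optimal recovery [19]. Potential theory has been applied to noisy analytic continuation in [1, 5], and complex analysis has been combined with Le Cam's method for the unseen species problem in [20]. Our potential-theoretic tools are standard [21, 22].

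## 2. Results

### 2.1 Setting

Let $(Y_i)$ be strictly stationary in $\mathbb R^d$ with marginal law $P$. Let $P_n$ be the empirical measure of $Y_1,\dots,Y_n$, and put $L=\log n$. For a positive heavy tailed series, take $Y_i=(\log X_i,\dots,\log X_{i+h})$.

Let $\mathcal A$ be a family of Borel sets of positive probability. We assume that all dilates $rA$, with $r>0$ and $A\in\mathcal A$, lie in a pointwise separable VC class $\mathcal V$. The main example is the class of *orthants* $\{y:y_k>x_k\ \forall k\}$, with corner $x\in[-\infty,\infty)^d$. In that case we let $\mathcal V$ allow weak inequalities too.

For $0<\theta\le\pi/2$ let $\Sigma=\{z\neq0:|\arg z|<\theta\}$. Let $0<\rho\le\infty$.

**Condition H$(\theta,\rho)$.** For each $\delta\in(0,1)$ there is $p_\delta>0$ such that the following hold for every $A\in\mathcal A$ with $p=P(A)\le p_\delta$.

- **(H1)** $p^{(1+\delta)r}\le P(rA)\le p^{(1-\delta)r}$ for $\delta\le r\le2$.
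- **(H2)** There is a holomorphic function $F$ on $\delta+\Sigma$ such that
$$|F(z)|\le p^{(1-\delta)\operatorname{Re}z},\qquad |P(rA)-F(r)|\le p^{(1+\rho)(1-\delta)r}\quad(\delta<r\le2).$$
For $\rho=\infty$ the last bound is $0$.

Condition (H1) is a uniform version of the scaling assumed in [6, 24]. Condition (H2) extends its upper bound to complex $r$, up to a remainder that need not be smooth. No parametric form is assumed, and no smoothness across directions.

Serial dependence enters through one condition. In it, either $\psi(s)=(1-s)/2$, or $\psi(s)=\gamma-s$ with $0<\gamma\le1/2$.

**Condition D$(\psi)$.** For each $\eta>0$, with probability tending to one,
$$|P_n(C)-P(C)|\le n^{-s-\psi(s)+\eta}\quad\text{for all }s\in[0,1]\text{ and }C\in\mathcal V\text{ with }P(C)\le n^{-s}.$$

The next two propositions are proved in Section 7.

**Proposition 1 (models).** For the family of all orthants, H$(\theta,\infty)$ holds for every $\theta<\pi/2$ in cases (a)–(d), and for every $\theta<\pi/4$ in case (e).

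- (a) $P$ has a nonsingular Gaussian copula and standard Laplace margins.
- (b) $P$ has a density proportional to $e^{-Q}$, where $Q$ is continuous, homogeneous of degree one, and positive off the origin. This is the basic model of geometric extremes [23].
- (c) $P$ is inverted max-stable with exponential margins.
- (d) $X_i=e^{\xi_i}$, where $\xi_i=a\xi_{i-1}+E_i$, $0<a<1$, and the $E_i$ are i.i.d. exponential.
- (e) $X_i=e^{\xi_i}\varepsilon_i$, where $\xi$ is a stationary centred Gaussian process with nonsingular covariance matrices, and $\varepsilon$ is an independent i.i.d. Pareto sequence.

Moreover, suppose that
$$P(rA_0)=e^{-\lambda r}\big\{c\,r^{a}e^{c'r^b}+O(e^{-\rho\lambda r})\big\},\qquad c,\lambda>0,\ b<1,\ \rho<\infty .$$
Then H$(\theta,\rho)$ holds for the large dilates of $A_0$ and every $\theta<\pi/2$.

Cases (d) and (e) are instances of the two examples in [2]. The last statement includes the Ledford–Tawn model [14] under the classical polynomial second-order condition.

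**Proposition 2 (dependence).**

- (a) If the $\beta$-mixing coefficients of $(Y_i)$ decay faster than every power, D holds with $\psi(s)=(1-s)/2$.
- (b) Suppose the margins are continuous and $|\operatorname{cov}(1_C(Y_0),1_C(Y_k))|\le Kk^{-b}$ for all orthants $C$ and all $k\ge1$, where $0<b<1$. Then D holds for orthants with $\psi(s)=b/(d+2)-s$.

Part (a) applies to model (d) and to models driven by a Gaussian ARMA process [16]. Part (b) applies to transformed Gaussian series and to model (e) when the Gaussian correlations are $O(k^{-b})$. Indeed, the maximal correlation between two jointly Gaussian vectors equals their maximal linear correlation [12].

### 2.2 The minimax exponent

Put $\phi(s)=\min\{\rho s,\psi(s)\}$ for $s>0$. Define
$$v(t)=\inf\{u(t):\ u\ge0\text{ superharmonic on }\Sigma,\ u\ge\phi\text{ on }(0,\infty)\}.\tag{2}$$
Clearly $v\le1/2$. Lemma 9 shows that $v$ is continuous and strictly positive.

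**Theorem 3 (upper bound).** Assume H$(\theta,\rho)$ and D$(\psi)$. Fix $T\ge1$ and $\varepsilon>0$. The estimator (6) below depends only on $(\theta,\rho,\psi,T,\varepsilon)$. With probability tending to one, simultaneously for all $A\in\mathcal A$, and writing $P(A)=n^{-t}$, it satisfies
$$\Big|\frac{\hat P(A)}{P(A)}-1\Big|\le n^{-v(t)+\varepsilon}\quad\text{if }1\le t\le T,\qquad |\hat P(A)-P(A)|\le n^{-T+\varepsilon}\quad\text{if }t>T.$$
The statement is uniform over any class of processes on which H and D hold uniformly.

Suppose also that the margins are standard Laplace, and that $\mathcal A$ consists of orthants whose finite corner coordinates are at least some $c>0$. Then the same bounds hold for an estimator that uses only coordinatewise ranks.

**Corollary 4 (conditional laws).** Let $\varepsilon<\min_{[1,T]}v$. With probability tending to one, for every $A_0\in\mathcal A$ with $P(A_0)=n^{-t}$ and $1\le t\le T-1$,
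$$\sup_{A\in\mathcal A,\ A\subset A_0}\Big|\frac{\hat P(A)}{\hat P(A_0)}-P(A\mid A_0)\Big|\le4n^{-v(t)+\varepsilon}.$$

For orthants, this estimates the joint law of $(X_1,\dots,X_h)$ given $X_0>x_n$, uniformly, at levels $x_n$ beyond the sample.

For the lower bounds, let $\mathcal M_0$ be the class of stationary Markov chains $(Z_i)$ with standard Laplace margins whose transition density lies between $1/2$ and $3/2$ times the Laplace density. The series $X_i=e^{Z_i}$ has a known Pareto tail, is extremally independent, and has $\beta(k)\le2^{-k}$. Put $Y_i=(Z_i,Z_{i+1})$.

Let $\mathcal M(\theta,\rho)$ consist of the chains in $\mathcal M_0$ with the following property. For each orthant $A$ with $\lambda=x_1^++x_2^+>0$, some holomorphic $F$ on $\Sigma$ satisfies
$$|F(z)|\le2e^{-\lambda\operatorname{Re}z},\qquad |P(rA)-F(r)|\le e^{-(1+\rho)\lambda r}\quad(r>0).\tag{3}$$
On $\mathcal M_0$ we have $1/8\le e^{\lambda r}P(rA)\le3/2$. Hence H$(\theta,\rho)$ holds uniformly on $\mathcal M(\theta,\rho)$. So does D, with $\psi(s)=(1-s)/2$.

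Fix $t\ge1$ and let $A_n=(tL/2,\infty)^2$, so that $P(A_n)\asymp n^{-t}$.

**Theorem 5 (lower bound).** Let $\psi(s)=(1-s)/2$. For all $\theta$, $\rho$, $\varepsilon>0$ and all estimators $\tilde p_n$,
$$\liminf_{n\to\infty}\ \sup_{\mathcal M(\theta,\rho)}\Pr\Big(\Big|\frac{\tilde p_n}{P(A_n)}-1\Big|>n^{-v(t)-\varepsilon}\Big)\ge\frac12 .$$

Thus (2) is the exact minimax exponent for every $\theta$, every $\rho$ and every $t\ge1$.

**Theorem 6 (closed form).** Let $\psi(s)=(1-s)/2$ and $\rho=\infty$. Let $R=(\sin\Theta)^{2\theta/\pi}$, with $\Theta$ uniform on $(0,\pi/2)$. Then
$$v(t)=\tfrac12\,\mathbb E\big(1-tR/\mathbb ER\big)_+ .$$

For $\theta=\pi/2$ this is (1). In that case $v(1)\approx0.105$, $v(2)\approx0.051$, and $v(t)\sim1/(\pi^2t)$.

### 2.3 The limits of extrapolation

The next result shows that, among bounds on derivatives, analyticity is the dividing line. For a chain in $\mathcal M_0$ and $u\in[0,1]$, put
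$$\ell_u(r)=4e^r\Pr\big(Z_0>ur,\ Z_1>(1-u)r\big)-1.$$
Let $M_j>0$ for $j\ge0$. Let $\Omega:(0,\infty)\to(0,1]$ be nonincreasing with $\log\Omega(r)=o(r)$. Let $\mathcal C$ consist of the chains in $\mathcal M_0$ such that
$$|r^j\ell_u^{(j)}(r)|\le M_j\,\Omega(r)\quad\text{for all }j,\ u,\ r .$$

**Theorem 7 (necessity).** If $(M_j/j!)^{1/j}$ is bounded, then $P(A_n)$ can be estimated with relative error $n^{-c}$ for some $c>0$, uniformly over $\mathcal C$. If $(M_j/j!)^{1/j}\to\infty$, this is impossible for every $c>0$ and every $t\ge1$.

The negative part holds even when the limit model is known and is approached faster than every power of $1/\log n$.

Finally we go beyond polynomial depths. Let $\mathcal S_K$ consist of the functions $e^{-\lambda r}\ell(r)$ with $1/K\le\lambda\le K$, where $\ell$ is holomorphic on $\Sigma$, $|\ell|\le K$, and $\ell\ge1/K$ on $(0,\infty)$.

**Theorem 8 (horizon).** Assume D, and suppose that $r\mapsto P(rA)$ lies in $\mathcal S_K$. If $r_n\to\infty$ and
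$$r_n=o\big((\log n)^{1+2\theta/\pi}\big),$$
then $P(r_nA)$ can be estimated consistently in relative error, uniformly over any such class on which D is uniform.

Conversely, let $A=(1/2,\infty)^2$ and $r_n\ge c(\log n)^{1+2\theta/\pi}$. Then no estimator is uniformly consistent over $\mathcal M(\theta,\infty)$, although all these tails lie in $\mathcal S_8$.

For the half-plane, the reachable probabilities are therefore exactly those of size $\exp(-o(\log^2n))$.

**Scope.** The results are asymptotic, and the optimal exponents are small. The estimator needs valid values of $\theta$, $\rho$ and $\psi$. We claim no optimality under long memory. If the form of the limit is known and is approached at a polynomial rate, classical methods can be faster. Their exponent $\rho/(1+2\rho)$ [10] is the maximum of our obstacle $\phi$.

## 3. The obstacle problem

Put $\nu=\pi/(2\theta)$. The map $z\mapsto z^\nu$ sends $\Sigma$ conformally onto the right half-plane. So the Green function with pole at $s>0$ is
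$$G(z,s)=\log\Big|\frac{z^\nu+s^\nu}{z^\nu-s^\nu}\Big|.$$
It is positive and equals $\log(1/|z-s|)$ plus a continuous function. It tends to $0$ as $z\to\partial\Sigma\cup\{\infty\}$, locally uniformly in $s$.

Let $s_*\le1$ be the zero of $\psi$. Then $\phi>0$ exactly on $(0,s_*)$. We will often use
$$\psi(s+c)\ge\psi(s)-c,\qquad\phi(s+c)\ge\phi(s)-c\qquad(c\ge0).\tag{4}$$
Call a function $u$ as in (2) a *majorant*.

**Lemma 9.** For $0<\sigma<s_*$ there is a finite measure $\mu_\sigma$ on $[\sigma,1]$ whose potential $U_\sigma=\int G(\cdot,s)\,\mu_\sigma(ds)$ is finite and continuous on $\Sigma$, and satisfies
$$U_\sigma\ge\phi\ \text{ on }[\sigma,\infty),\qquad U_\sigma=\phi\ \text{ on }\operatorname{supp}\mu_\sigma .$$
The function $U_\sigma$ increases as $\sigma$ decreases, and
$$0<U_\sigma(t)\le v(t)\le U_\sigma(t)+(\sigma/t)^\nu\qquad(t>0).\tag{5}$$

*Proof.* Minimize $\iint G\,d\mu\,d\mu-2\int\phi\,d\mu$ over positive measures on $[\sigma,1]$. The functional is weakly lower semicontinuous. It tends to infinity with the total mass, because $G$ is bounded below by a positive constant on $[\sigma,1]^2$. So a minimizer $\mu$ exists. Let $U$ be its potential.

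Adding a small multiple of $1_E\,ds$ to $\mu$ shows that $U\ge\phi$ Lebesgue-a.e. on $[\sigma,1]$. Subtracting a small multiple of $1_E\,\mu$ shows that $U\le\phi$ $\mu$-a.e. By lower semicontinuity, $U\le\phi$ on all of $\operatorname{supp}\mu$.

Let $s\in[\sigma,1]$ with $U(s)<\infty$, and let $I\subset[\sigma,1]$ be an interval with endpoint $s$. The average of $G(\cdot,y)$ over $I$ is at most $G(s,y)+C$. This follows by scaling, since $\int_0^1\log(|y|/|x-y|)\,dx$ is bounded above in $y\in\mathbb R$. By dominated convergence, the average of $U$ over $I$ tends to $U(s)$ as $I$ shrinks. Hence $U\ge\phi$ everywhere on $[\sigma,1]$. For $s>1$ this inequality is trivial.

In particular $\mu\ne0$, and $U=\phi$ on $\operatorname{supp}\mu$. A potential whose restriction to its support is continuous is continuous everywhere [21, Theorem 3.1.3].

Let $u\ge0$ be superharmonic with $u\ge\phi$ on $[\sigma,1]$. The minimum principle for $u-U$ on $\Sigma\setminus\operatorname{supp}\mu$ gives $u\ge U$. This proves $U_\sigma\le v$ and the monotonicity in $\sigma$.

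Finally, $\operatorname{Re}\{\sigma^\nu/(\sigma^\nu+z^\nu)\}$ is positive and harmonic on $\Sigma$, and is at least $1/2$ on $(0,\sigma]$. Adding it to $U_\sigma$ gives a majorant. This proves (5). ∎

By (5), $U_\sigma\to v$ locally uniformly on $(0,\infty)$. Hence $v$ is continuous and positive.

**Proof of Theorem 6.** For $b>0$ let
$$\omega_b(z)=\frac2\pi\operatorname{Re}\arcsin\big((b/z)^\nu\big).$$
This is the harmonic measure of the slit $(0,b]$. It is continuous on $\Sigma$ with values in $[0,1]$, equals $1$ on the slit, and is harmonic elsewhere. It is therefore superharmonic. It tends to $0$ at infinity and at each boundary point other than $0$. For real $t>0$ we have $\omega_b(t)=\Pr(tR\le b)$.

Put $a=\mathbb ER$ and $V=\frac1{2a}\int_0^a\omega_b\,db$. Then
$$V(t)=\tfrac12\mathbb E(1-tR/a)_+\ge\tfrac12(1-t),$$
with equality for $t\le a$, because $R\le1$. So $V$ is a majorant.

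Let $u$ be any majorant. Then $u-V$ is superharmonic and bounded below on $\Sigma\setminus(0,a]$. Its lower limit is nonnegative at every boundary point except possibly $0$. The extended minimum principle [21, Theorem 3.6.9] gives $u\ge V$. Hence $v=V$.

For $\theta=\pi/2$ we have $a=2/\pi$, and integration gives (1). ∎

## 4. An interpolation formula

Fix $\sigma$ and write $\mu=\mu_\sigma$, $U=U_\sigma$. The measure $\mu$ has no atoms, since $U$ is finite. Define the nodes
$$s_j=\min\{s:\mu([\sigma,s])=j/L\},\qquad1\le j\le N=\lfloor L\mu([\sigma,1])\rfloor .$$
They are distinct and lie in $\operatorname{supp}\mu$. Put
$$B(z)=\prod_{j=1}^N\frac{z^\nu-s_j^\nu}{z^\nu+s_j^\nu},\qquad c_k(t)=\frac{4t^\nu s_k^\nu}{(t^\nu+s_k^\nu)^2}\,\frac{B_k(t)}{B_k(s_k)},$$
where $B_k$ is $B$ with its $k$th factor removed.

**Lemma 10.**

1. $|B(z)|\le n^{-U(z)+o(1)}$, locally uniformly on $\Sigma$.
2. $B(t)=n^{-U(t)+o(1)}$ for each fixed $t>1$.
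3. $|c_k(t)|\le n^{-U(t)+\phi(s_k)+o(1)}$, uniformly in $k$ and locally uniformly in $t>0$.
4. If $f$ is holomorphic on $\Sigma$ and $|f|\le1$, then $\big|f(t)-\sum_kc_k(t)f(s_k)\big|\le|B(t)|$ for all $t>0$.

*Proof.* The measures $L^{-1}\sum_j\delta_{s_j}$ converge weakly to $\mu$. This gives part 2. For $M>0$,
$$-\frac1L\log|B_k(z)|\ge\frac1L\sum_j\min\{G(z,s_j),M\}-\frac ML .$$
The right side converges locally uniformly to $\int\min\{G(z,s),M\}\,\mu(ds)$. As $M\to\infty$ this increases to $U(z)$, locally uniformly by Dini's theorem. Hence $|B|\le|B_k|\le n^{-U+o(1)}$, which proves part 1.

The function $s\mapsto G(s_k,s)$ increases on $(0,s_k)$ and decreases on $(s_k,\infty)$. For $j\ne k$, let $I_j$ be the interval between $s_j$ and the next node in the direction of $s_k$. It has $\mu$-mass $1/L$, so $G(s_k,s_j)\le L\int_{I_j}G(s_k,s)\,\mu(ds)$. Summing over $j\ne k$ gives
$$|B_k(s_k)|\ge n^{-U(s_k)}=n^{-\phi(s_k)}.$$
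The first factor of $c_k(t)$ is at most $1$, so part 3 follows.

For part 4, regard $f$ and $B$ as functions of $\zeta=z^\nu$, and put $w=t^\nu$, $w_k=s_k^\nu$. By continuity we may assume that $w$ is not a node. Replacing $f(\zeta)$ by $f(\zeta+\epsilon)$ and letting $\epsilon\to0$, we may assume that $f$ is holomorphic on the closed half-plane. The residue theorem for $\frac{f(\zeta)}{B(\zeta)}\frac{2w}{\zeta^2-w^2}$ gives
$$\frac{f(w)}{B(w)}-\sum_k\frac{f(w_k)}{B'(w_k)}\,\frac{2w}{w^2-w_k^2}=\frac1\pi\int_{\mathbb R}\frac{f(iy)}{B(iy)}\,\frac{w\,dy}{w^2+y^2}.$$
Since $|B(iy)|=1$, the right side has modulus at most $1$. Multiply by $B(w)$ and use $B'(w_k)=B_k(w_k)/(2w_k)$. ∎

## 5. The estimator and the upper bound

Put $r_*=s_*/(2T+4)$. First estimate the depth of $A$ by
$$\tilde t=-\frac{\log P_n(r_*A)}{r_*L}.$$
If $\tilde t\notin[1/2,T+1]$, set $\hat P(A)=0$. Otherwise put
$$\tau=(1-\sigma)\tilde t,\qquad u_j=s_j+\sigma,\qquad r_j=u_j/\tau,$$
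and define
$$\boxed{\ \hat P(A)=\sum_{j=1}^Nc_j(\tau-\sigma)\,n^{u_j-\tau}\,P_n(r_jA).\ }\tag{6}$$
This is a signed combination of $O(\log n)$ empirical frequencies. The measure $\mu_\sigma$ that determines the nodes does not depend on the data. The constant $\sigma$ is fixed in Step 4 below.

### Proof of Theorem 3

Let $c_0$ be the smaller of $\psi(2s_*/3)$ and $\min_{[s_*/2,1]}U_{s_*/2}$. Take $\sigma<c_0/10$, which implies $\sigma<s_*/2$. Then
$$\psi(s_j)\ge c_0\quad\text{for all }j.\tag{7}$$
For $s_j\le s_*/2$ this holds because $\psi$ decreases. Otherwise $\psi(s_j)\ge\phi(s_j)=U_\sigma(s_j)\ge U_{s_*/2}(s_j)$. By (4), it follows that $u_j<s_*\le1$.

We work on the event in Condition D with $\eta=\sigma$, and take $n$ large. All bounds below are deterministic on this event and uniform in $A$.

**Step 1: the depth.** Suppose $1\le t\le T+2$. By (H1), $P(r_*A)=n^{-s}$ with $s=r_*t+o(1)\le2s_*/3$. By D, $P_n(r_*A)/P(r_*A)\to1$. So $\tilde t=t+o(1)$.

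Suppose $t>T+2$. Then (H1) and D give $P_n(r_*A)\le2n^{-r_*(T+3/2)}$, so $\tilde t>T+1$.

Thus the default value $0$ is used only when $t>T$, and its error is then at most $n^{-T}$. It remains to prove the relative error bound whenever (6) is used. In that case $t\le T+2$ and $\tau=(1-\sigma)t+o(1)$.

**Step 2: a bounded holomorphic function.** Apply H with $\delta=\sigma/(T+2)$. We have
$$(1-\delta)t\ge\tau,\qquad \sigma/\tau>\delta,\qquad 2\delta\le r_j\le3/2 .$$
So $|F(z)|\le n^{-\tau\operatorname{Re}z}$, and
$$f(z)=n^{z+\sigma}F\big((z+\sigma)/\tau\big)$$
is holomorphic and bounded by $1$ on $\Sigma$. Also $f(s_j)=n^{u_j}F(r_j)$ and $f(\tau-\sigma)=n^\tau F(1)$.

**Step 3: errors at the nodes.** By (H1), $P(r_jA)\le n^{-u_j}$. Conditions D and (H2), with (4), give
$$n^{u_j}|P_n(r_jA)-P(r_jA)|\le n^{-\psi(s_j)+2\sigma},\qquad n^{u_j}|P(r_jA)-F(r_j)|\le n^{-\rho s_j}.$$
Hence, with room to spare,
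$$n^{u_j}|P_n(r_jA)-F(r_j)|\le n^{-\phi(s_j)+6\sigma}.\tag{8}$$

**Step 4: conclusion.** Write $c_j=c_j(\tau-\sigma)$. Then
$$\begin{aligned}n^\tau\{\hat P(A)-P(A)\}={}&\sum_jc_j\,n^{u_j}\{P_n(r_jA)-F(r_j)\}\\&+\Big\{\sum_jc_jf(s_j)-f(\tau-\sigma)\Big\}+n^\tau\{F(1)-P(A)\}.\end{aligned}$$

- By (8), Lemma 10(3) and $N=O(L)$, the first term has modulus at most $n^{-U(\tau-\sigma)+6\sigma+o(1)}$.
- By parts 1 and 4 of Lemma 10, the second has modulus at most $n^{-U(\tau-\sigma)+o(1)}$.
- The third vanishes if $\rho=\infty$. Otherwise its modulus is at most $n^{-\rho\tau}\le n^{-v(\tau)}$, because $\rho\operatorname{Re}z$ is a majorant.

Since $t-\tau\le\sigma(T+2)+o(1)$, we obtain
$$\Big|\frac{\hat P(A)}{P(A)}-1\Big|\le n^{-\min\{U_\sigma(\tau-\sigma),\,v(\tau)\}+(T+8)\sigma+o(1)}.$$
By (5) and the uniform continuity of $v$ on $[1/2,T+2]$, we can fix $\sigma$ so small that this is at most $n^{-v(t)+\varepsilon}$.

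**Step 5: ranks.** Let $E_k(y)=n^{-1}\#\{i:Y_{ik}\ge y\}$. Let $P_n^*$ be the empirical measure of the vectors with coordinates $-\log(2E_k(Y_{ik}))$. It depends only on the ranks. We replace $P_n$ by $P_n^*$ in the estimator, and must check Step 1 and (8).

Let $\min(\delta,r_*)\le r\le2$. For each finite corner coordinate $x_k$ of $A$ put $\pi_k=\frac12e^{-rx_k}$. Suppose that all $\pi_k\ge n^{-s}$, and that $n^{-\psi(s)+2\sigma}\le\Delta\le L^{-2}$. We claim that
$$P_n\big((1+\Delta)rA\big)\le P_n^*(rA)\le P_n\big((1-\Delta)rA\big).\tag{9}$$
Indeed, $rx_k$ lies between a positive constant and $L$. The true marginal tails at the levels $(1\pm\Delta)rx_k$ are $\pi_ke^{\mp\Delta rx_k}$. By D, $E_k$ estimates them with relative error $O(n^{-\psi(s)+\sigma})=o(\Delta)$. Therefore
$$E_k((1+\Delta)rx_k)<\pi_k<E_k((1-\Delta)rx_k).$$
Observation $i$ is counted in $P_n^*(rA)$ exactly when $E_k(Y_{ik})<\pi_k$ for all these $k$. This proves (9).

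For Step 1, take $r=r_*$, $s=2s_*/3$ and $\Delta=L^{-2}$. If all $\pi_k\ge n^{-s}$, the earlier argument applies to both ends of (9). If some $\pi_k<n^{-s}$, then $t>T+2$. In that case $P_n^*(r_*A)\le\pi_k$, so $\tilde t>T+1$, as required.

For (8), note that (H1) gives $\pi_k\ge P(r_jA)\ge n^{-s_j-3\sigma}$. By (4) and (7), we may apply (9) with $\Delta=n^{-\psi(s_j)+5\sigma}$. Since $\Delta L\to0$, the argument of Step 3 gives
$$n^{u_j}|P_n(rA)-F(r)|\le Cn^{-\phi(s_j)+2\sigma}\quad\text{at }r=(1\pm\Delta)r_j .$$
Cauchy's estimate on discs of radius $1/L$ gives $n^{u_j}|F((1\pm\Delta)r_j)-F(r_j)|\le CL\Delta$. Together these prove (8) for $P_n^*$. ∎

### Proof of Corollary 4

If $u$ is a majorant and $c\ge0$, then $u(\cdot+c)+c$ is a majorant by (4). So $t+v(t)$ is nondecreasing. Since $v\le1/2$ and $t\le T-1$, Theorem 3 gives
$$|\hat P(A)-P(A)|\le n^{-t-v(t)+\varepsilon}$$
for every $A\subset A_0$ in $\mathcal A$, including $A_0$. In particular $\hat P(A_0)\ge n^{-t}/2$ for large $n$. The bound on the ratio follows. ∎

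## 6. Lower bounds

### 6.1 A family of chains

Let $m(x)=1-e^{-x}$. For $g\in C^2[0,\infty)$ write $[g]=|g|+|g'|+|g''|$, and put
$$\Pi(x,y)=\tfrac14e^{-x-y}m(x)m(y)\,g(x+y)\qquad(x,y\ge0).$$
Add $\partial_x\partial_y\Pi$, on the positive quadrant, to the density of two independent standard Laplace variables. The relative change of the density is at most $C[g](x+y)$. The margins are unchanged, because $\Pi$ vanishes on both axes.

If $\sup[g]$ is small enough, the result is the law of $(Z_0,Z_1)$ for a chain in $\mathcal M_0$. For $x,y\ge0$,
$$\Pr(Z_0>x,Z_1>y)=\tfrac14e^{-x-y}\{1+m(x)m(y)g(x+y)\}.\tag{10}$$
Orthants with a negative corner coordinate keep the probability they have under independence.

Suppose that $g_0$ is holomorphic on $\Sigma$, with $|g_0|\le1$ and $|g-g_0|(r)\le e^{-\rho r}$. Then the chain lies in $\mathcal M(\theta,\rho)$. For a nonnegative corner, (3) holds with
$$F(z)=\tfrac14e^{-\lambda z}\{1+m(zx_1)m(zx_2)g_0(\lambda z)\}.$$
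For $x_2<0<x_1$ it holds with $F(z)=\frac12e^{-zx_1}(1-\frac12e^{zx_2})$. The remaining case is symmetric.

Let $\mathbb P_g$ be the law of $(Z_1,\dots,Z_{n+1})$, so that $\mathbb P_0$ is the i.i.d. law. The chain rule and $\log(1+x)\le x$ give
$$\mathrm{KL}(\mathbb P_g\,\|\,\mathbb P_0)\le Cn\int_0^\infty re^{-r}\,[g](r)^2\,dr.\tag{11}$$
If (11) tends to $0$, so does the total variation distance. Then an estimator cannot lie in one set under $\mathbb P_0$ and in a disjoint set under $\mathbb P_g$, each with probability greater than $1/2+o(1)$.

### 6.2 Proof of Theorem 5

Fix $0<\eta<\min\{1,\varepsilon/(4+t)\}$. Choose $\sigma\le\eta$ with $v(t+\sigma)\le v(t)+\eta$. With $B$ from Section 4, put
$$g_0(z)=n^{-3\eta}e^{-\eta z}B(\sigma+z/L).\tag{12}$$
This function is holomorphic on $-\sigma L+\Sigma$. For large $n$, that domain contains every closed unit disc centred on $[0,\infty)$.

By Lemma 9 and (4), $U(s+\sigma)\ge\phi(s)-\sigma$ for $s>0$. Cauchy's estimates, Lemma 10(1) and the continuity of $U$ now give, for large $n$,
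$$[g_0](r)\le Cn^{-3\eta}\quad(r\ge0),\qquad[g_0](r)\le n^{-\eta-\phi(r/L)}\quad(0<r\le L).\tag{13}$$

If $\rho=\infty$, let $g=g_0$. Otherwise let $r_\rho=L/(1+2\rho)$, the point where the two branches of $\phi(r/L)$ meet. Let $g(r)=\chi(r-r_\rho)g_0(r)$, where $\chi$ is a fixed smooth function rising from $0$ on $(-\infty,-1]$ to $1$ on $[0,\infty)$.

For $r\le r_\rho$, (13) gives $|g-g_0|(r)\le e^{-\rho r}$. For larger $r$ we have $g=g_0$. So the chain lies in $\mathcal M(\theta,\rho)$, and so does the i.i.d. chain.

On the support of $g$ we have $\phi(r/L)\ge(1-r/L)/2-C/L$. Hence $[g](r)^2\le Cn^{-1-2\eta}e^r$ for $r\le L$. Using the first bound in (13) for $r>L$, we find
$$\mathrm{KL}(\mathbb P_g\,\|\,\mathbb P_0)\le CL^2n^{-2\eta}+CLn^{-6\eta}\to0 .$$

By (10), the ratio of the two values of $P(A_n)$ is $1+(1+o(1))g_0(tL)$. By Lemma 10(2) and (5),
$$g_0(tL)=n^{-(3+t)\eta-U(t+\sigma)+o(1)}\ge n^{-v(t)-(4+t)\eta-o(1)}.$$
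This is of larger order than $n^{-v(t)-\varepsilon}$. So no number is within relative error $n^{-v(t)-\varepsilon}$ of both values. ∎

### 6.3 Proof of Theorem 7

Suppose $M_j\le K^{j+1}j!$ with $K\ge1$. Then $\ell_u$ is real analytic. Its Taylor series at $r$ converges, and is bounded by $2K$, on the disc of radius $r/(2K)$. These discs cover the sector with $\sin\theta=1/(2K)$. Thus H$(\theta,\infty)$ holds uniformly on $\mathcal C$ for orthants with nonnegative corners, and Theorem 3 applies.

Suppose instead that $(M_j/j!)^{1/j}\to\infty$, and let $c>0$. In Theorem 6, $R\to1$ as $\theta\to0$, so $v(t)\to0$ for $t\ge1$. Choose $\theta\le\pi/6$ with $v(t)<c/2$. Use the construction of Section 6.2 with $\rho=\infty$ and $\varepsilon=c/2$.

The i.i.d. chain lies in $\mathcal C$, so it suffices to show that the alternative does too. For the alternative, $\ell_u(z)=m(uz)m((1-u)z)g_0(z)$. Cauchy's estimate on the disc of radius $r\sin\theta$ about $r$, together with (12), gives
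$$|r^j\ell_u^{(j)}(r)|\le4n^{-3\eta}e^{-\eta r/2}\,j!\,(\sin\theta)^{-j}.$$
We have $j!(\sin\theta)^{-j}\le CM_j$ and $e^{-\eta r/2}\le C\Omega(r)$. For large $n$, the factor $n^{-3\eta}$ absorbs the constants. ∎

### 6.4 Proof of Theorem 8

Write $S(r)=P(rA)$ and $c_1=\psi(0)/4$. By D with $s=0$, $\sup_r|P_n(rA)-S(r)|\le n^{-2c_1}$ with probability tending to one.

Fix a countable subset of $\mathcal S_K$ that is dense for the supremum norm on $[1,\infty)$. Let $\tilde S$ be its first element within $2n^{-2c_1}$ of $r\mapsto P_n(rA)$ in that norm. Let $\lambda'$ be the smaller of the exponential rates of $S$ and $\tilde S$, and put
$$f(z)=e^{\lambda'(z+1)}(\tilde S-S)(z+1).$$
Then $|f|\le2K$ on $\Sigma$, and $|f|\le Cn^{-c_1}$ on $(0,b]$, where $b=c_1L/K$. The two-constants theorem [21, Theorem 4.3.7] gives
$$|f(r)|\le C\exp\{-c_1L\,\omega_b(r)\}\le C\exp\Big\{-\frac{2c_1L}{\pi}\min\big(1,(b/r)^\nu\big)\Big\}.$$
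So $f(r_n-1)\to0$ if $r_n=o(L^{1+1/\nu})$. Since $e^{\lambda'r}\max\{S(r),\tilde S(r)\}\ge1/K$, it follows that $\tilde S(r_n)/S(r_n)\to1$.

For the converse, use Section 6.1 with
$$g(z)=g_0(z)=\kappa\exp\Big\{-L\Big(\frac{3L}{z+L}\Big)^\nu\Big\},$$
where $\kappa>0$ is a small constant. We have $|g|\le\kappa$ on $-L+\Sigma$, so $[g]\le C\kappa$ on $[0,\infty)$. Direct differentiation gives $[g]\le C/n$ on $[0,2L]$. Hence (11) tends to $0$.

If $r_n\ge cL^{1+1/\nu}$, then $g(r_n)\ge\kappa\exp\{-(3/c)^\nu\}$. By (10), the ratio of the two target probabilities stays bounded away from $1$. ∎

## 7. Verification of the conditions

**Lemma 11.** Let $\theta<\pi/2$. Suppose $Y_0=\Lambda W$, where $\Lambda$ is linear and $W$ has a density $f$ on a cone in $\mathbb R^k$. Let $Q$ be homogeneous of degree one on that cone, with $Q(w)\ge c|w|$. Put $\lambda(A)=\inf\{Q(w):\Lambda w\in A\}$. Assume that for every $\eta>0$:

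1. for a.e. $w$, the map $r\mapsto f(rw)$ extends holomorphically to $\Sigma$, with $|f(zw)|\le C_\eta e^{-(1-\eta)Q(w)\operatorname{Re}z}$;
2. $P(A)\ge c_\eta e^{-(1+\eta)\lambda(A)}>0$ for every orthant $A$.

Then H$(\theta,\infty)$ holds for orthants.

*Proof.* The function $F(z)=z^k\int_{\Lambda^{-1}A}f(zw)\,dw$ is holomorphic on $\Sigma$, and $F(r)=P(rA)$. Since $|z|\le\operatorname{Re}z/\cos\theta$, for $\eta<1/2$ we have
$$|F(z)|\le C_\eta e^{-(1-2\eta)\lambda(A)\operatorname{Re}z}\,|z|^k\int e^{-\eta c|w|\operatorname{Re}z}\,dw\le C_\eta'e^{-(1-2\eta)\lambda(A)\operatorname{Re}z}.$$
With assumption 2, this shows that $-\log P(A)\sim\lambda(A)$, uniformly as either side tends to infinity. Since $\lambda(rA)=r\lambda(A)$, both (H1) and (H2) follow. ∎

### Proof of Proposition 1

**(a)** Let $\bar\Phi$ be the standard normal survival function, and put $q(w)=\bar\Phi^{-1}(e^{-w}/2)$. We first show that $q$ extends holomorphically to $\Sigma$, with
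$$q(w)=\sqrt{2w}+O(1),\qquad q'(w)=O(1).\tag{14}$$

The entire function $\bar\Phi$ has no critical points, and its only finite asymptotic values are $0$ and $1$. It is therefore a covering map over $\mathbb C\setminus\{0,1\}$ [18, Chapter XI]. The map $w\mapsto e^{-w}/2$ sends the half-plane $\operatorname{Re}w>-\log2$ into that set. Lifting it extends $q$ to this half-plane.

As $u\to\infty$ with $\operatorname{Re}u\ge0$, Mills' ratio gives a holomorphic branch
$$-\log(2\bar\Phi(u))=u^2/2+\log u+O(1).$$
On the circle $|u-\sqrt{2w}|=1$ we have $|u^2/2-w|\ge\sqrt{2|w|}-1/2$. Let $|w|$ be large with $\operatorname{Re}w>0$. By Rouché's theorem, the equation $-\log(2\bar\Phi(u))=w$ has exactly one root inside this circle. That root is holomorphic in $w$ and is real for real $w$, so it equals $q(w)$. Cauchy's estimate for large $w$, and compactness for bounded $w$, complete the proof of (14).

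Let $\Gamma$ be the correlation matrix and $\varphi_\Gamma$ the corresponding normal density. The density of $Y_0$ is
$$f(y)=\varphi_\Gamma(\mathbf q(y))\prod_kq'(|y_k|),\qquad\mathbf q(y)_k=\operatorname{sgn}(y_k)\,q(|y_k|).$$
Put $Q(y)=u^\top\Gamma^{-1}u$, where $u_k=\operatorname{sgn}(y_k)\sqrt{|y_k|}$. Replacing $|y_k|$ by $z|y_k|$ and using (14) gives
$$|f(zy)|\le C\exp\big\{-Q(y)\operatorname{Re}z+C\sqrt{|z||y|}\big\}.$$
Since $|z||y|\le CQ(y)\operatorname{Re}z$, assumption 1 of Lemma 11 holds with $W=Y_0$.

For $y\in A$, integrate $\varphi_\Gamma$ over $\mathbf q(y)+(0,1)^d$. This gives $P(A)\ge c\exp\{-Q(y)-C\sqrt{|y|}\}$, and assumption 2 follows.

**(b)** Assumption 1 is immediate. By continuity and homogeneity, $Q(y+u)\le(1+\eta)Q(y)+C_\eta$ for $u\in[0,1]^d$. Integrating over $y+(0,1)^d$ gives assumption 2.

**(c)** Here $P(rA)=P(A)^r$. Take $F(z)=P(A)^z$.

**(d)** By scaling, assume that the $E_i$ have mean one. Take $W=(\xi_0,E_1,\dots,E_h)$ and $Q(w)=|w|_1$ on the positive cone. Apply partial fractions to the finite sums in $\xi_0=\sum_{i\ge0}a^iE_{-i}$, and pass to the limit by dominated convergence. The density of $\xi_0$ is then
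$$\sum_{j\ge0}b_je^{-x/a^j},\qquad b_j=a^{-j}\prod_{i\ne j}(1-a^{i-j})^{-1}=O\big(a^{j(j-1)/2}\big).$$
Hence $|f(zw)|\le Ce^{-|w|_1\operatorname{Re}z}$.

The matrix $\Lambda$ has nonnegative entries, and $\xi_0\ge E_0$. So $\Lambda w\in A$ implies $P(A)\ge\Pr(W\ge w)\ge e^{-|w|_1}$. Lemma 11 applies.

**(e)** The variables $E_i=\log\varepsilon_i$ are exponential with some rate $\alpha$. Take $W=(\xi,E)$ and $Q(w)=\alpha|w|_1$. For $\theta<\pi/4$ we have $\operatorname{Re}z^2\ge c|z|^2$ on $\Sigma$. Hence
$$|f(zw)|\le C\exp\{-c|z|^2|\xi|^2-\alpha|E|_1\operatorname{Re}z\}\le C'e^{-Q(w)\operatorname{Re}z}.$$
Also $\lambda(A)=\alpha\sum_kx_k^+$, and $P(A)\ge\Pr(\xi>0)\,e^{-\lambda(A)}$. Lemma 11 applies.

**Last statement.** Put $\ell(z)=cz^ae^{c'z^b}$. For $A=xA_0$ take $F(z)=e^{-\lambda xz}\ell(xz)$. As $x\to\infty$, we have $-\log P(A)\sim\lambda x$, and $\log|\ell(xz)|=o(x\operatorname{Re}z)$ uniformly on $\delta+\Sigma$. This gives (H1) and (H2). ∎

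### Proof of Proposition 2

**(a)** Let $0<\eta<1$, and split the indices into residue classes modulo $k=\lceil n^{\eta/2}\rceil$. Each class has size $n'\asymp n/k$. Its law is within total variation distance $n'\beta(k)$ of that of an i.i.d. sample.

For an i.i.d. sample, the relative Vapnik–Chervonenkis inequalities [3, Theorem 5.1] give, with probability at least $1-n^{-2}$,
$$|P_{n'}(C)-P(C)|\le K\Big(\sqrt{P(C)L/n'}+L/n'\Big)\quad\text{for all }C\in\mathcal V.$$
Here $K$ depends only on the VC dimension. Average over the classes. With probability at least $1-n\beta(k)-kn^{-2}$, we get
$$|P_n(C)-P(C)|\le K'\Big(\sqrt{P(C)kL/n}+kL/n\Big)\quad\text{for all }C\in\mathcal V.$$
If $P(C)\le n^{-s}$ with $s\le1$, this is at most $n^{-(1+s)/2+\eta}$ for large $n$.

**(b)** Let $\gamma=b/(d+2)$ and $k=\lceil n^\gamma\rceil$. Consider the grid of marginal quantiles of orders $j/k$. Every orthant lies between two grid orthants whose probabilities differ by $O(1/k)$. For each grid orthant $C$ we have $\operatorname{var}P_n(C)=O(n^{-b})$. So the maximal error on the grid has second moment $O(k^dn^{-b})=O(n^{-2\gamma})$. Therefore $\sup_C|P_n(C)-P(C)|=O_P(n^{-\gamma})$, which gives D. ∎
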